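\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An orthonormal wavelet that fails to span $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We exhibit a band-limited orthonormal wavelet that belongs to $L^p(\RR)$ for
every $p>1$, but whose dilates and translates are incomplete in $L^p(\RR)$
whenever $1<p<2$. We also find the exact weighted condition that rules out this
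behaviour. Every orthonormal wavelet $\psi$ with $\int|x||\psi(x)|^2\,dx<\infty$
spans all these spaces, and $|x|$ cannot be replaced by any doubling weight of
smaller order.
\end{abstract}

\keywords{Orthonormal wavelets, completeness, multiresolution analysis, Salem sets}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{primary 42C40; secondary 42A65, 42C30}

\maketitle

\section{Introduction}\label{S:intro}

Let $\psi$ be an \emph{orthonormal wavelet} on $\RR$, that is to say, a function
for which
\[
\psi_{j,k}(x):=2^{j/2}\psi(2^jx-k)\qquad(j,k\in\ZZ)
\]
is an orthonormal basis of $L^2=L^2(\RR)$. Given $p\in(1,\infty)$, we say that
$\psi$ \emph{spans} $L^p$ if $\psi\in L^p$ and the linear combinations of the
$\psi_{j,k}$ are dense in $L^p$. Suppose that $\psi$ belongs to $L^p$ for every
$p>1$. Must it span these spaces?

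The answer is known to be yes in several situations, and in each of them the
$\psi_{j,k}$ even form an unconditional basis of $L^p$ for $1<p<\infty$.

\begin{enumerate}[(I)]
\item The wavelet is smooth and rapidly decreasing, and comes from a regular
multiresolution analysis. This is the classical case, treated by Meyer \cite{Me92}.

\item\label{i:decay} The wavelet has no smoothness, but decays fast enough.
Following work of Gripenberg \cite{Gr93}, Wojtaszczyk \cite{Wo99} showed that it
suffices to have $|\psi(x)|\le\eta(|x|)$, where $\eta$ is bounded and decreasing and
$\int_0^\infty\eta(t)\log(1+t)\,dt<\infty$. See \cite{Po02} for biorthogonal systems,
and \cite{KKR94} for related convergence theorems.

\item The wavelet decays slowly, but has a very simple Fourier transform. The basic
example is the Shannon wavelet, which decays like $1/|x|$. Further examples appear
in \cite{Wo99}.
\end{enumerate}

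For non-orthogonal systems, mere completeness in $L^p$ can be a delicate matter.
Meyer \cite{Me92} raised the question for the Mexican hat function, and it was
answered affirmatively by Bui and Laugesen \cite{BL11}. For orthonormal wavelets,
it seems to have remained unknown whether completeness requires any decay
hypothesis at all. Our first theorem shows that it does, and that the range of
exponents can break off at any point of $(1,2]$.

\begin{theorem}\label{T:main}
Let $1<r\le2$. There is a real-valued orthonormal wavelet $\psi$, arising from a
multiresolution analysis, such that:
\begin{itemize}
\item $\hat\psi$ has compact support;
\item $\psi(x)=O(|x|^{-1}\log^2|x|)$ as $|x|\to\infty$, so $\psi\in L^p$ for all $p>1$;
\item $\psi$ spans $L^p$ if $r<p<\infty$;
\item $\psi$ does not span $L^p$ if $1<p<r$.
\end{itemize}
\end{theorem}

This raises two further questions: how much decay is needed, and what happens
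for $p>2$? The next theorem addresses both. It assumes neither smoothness nor a
multiresolution analysis.

\begin{theorem}\label{T:positive}
Let $\psi$ be an orthonormal wavelet.
\begin{enumerate}[\normalfont(i)]
\item If $\int_\RR|x||\psi(x)|^2\,dx<\infty$, then $\psi$ spans $L^p$ for $1<p\le2$.
If, in addition, $\psi$ is bounded, then it spans $L^p$ for $1<p<\infty$.
\item If $\sum_{k\in\ZZ}|\psi(x+k)|^2$ is essentially bounded, then $\psi$ spans
$L^p$ for $2\le p<\infty$.
\end{enumerate}
\end{theorem}

Part (i) applies to every wavelet in \ref{i:decay}, and to non-integrable majorants
as well. For instance, it covers $\eta(t)=(1+t)^{-1}\log^{-b}(2+t)$ for all $b>1/2$,
whereas \ref{i:decay}, with its stronger conclusion, requires $b>2$. The weight
$|x|$ is best possible, in the following precise sense.

\begin{theorem}\label{T:sharp}
Let $1<p<2$, and let $w:[0,\infty)\to[1,\infty)$ be an increasing function with
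$\sup_t w(2t)/w(t)<\infty$. The following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item every orthonormal wavelet $\psi\in L^p$ with
$\int_\RR|\psi(x)|^2w(|x|)\,dx<\infty$ spans $L^p$;
\item $\liminf_{t\to\infty}w(t)/t>0$.
\end{enumerate}
\end{theorem}

Two cases are left undecided here. We do not know whether every integrable
orthonormal wavelet spans $L^p$ for $1<p<2$, nor whether, for $p>2$, the hypothesis
of Theorem~\ref{T:positive}\,(ii) can be weakened to $\psi\in L^p$.

Although the wavelets of Theorem~\ref{T:main} span $L^p$ for $p>2$, they can still
behave badly in those spaces.

\begin{corollary}\label{C:basis}
Let $\psi$ be the wavelet of Theorem~\ref{T:main} with $r=2$, and let $1<p<\infty$,
$p\ne2$. Then no ordering of $(\psi_{j,k})$ is a Schauder basis of $L^p$.
\end{corollary}

\begin{proof}
For $p<2$ the system is incomplete. For $p>2$ it is incomplete in the dual space,
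so there is a non-zero $f\in L^p$ with $\int f\psi_{j,k}=0$ for all $j,k$. If the
system were a basis of $L^p$, then, by orthonormality, these integrals would be the
coefficients of $f$, and $f$ would be zero.
\end{proof}

Here is the plan of the article. Background material is collected in
\S\ref{S:background}. Theorem~\ref{T:positive} is proved in \S\ref{S:moment} and
\S\ref{S:large}. In \S\ref{S:reduction} we turn the search for a counterexample into
a problem about the zeros of $\hat\psi$. That problem is solved in
\S\ref{S:construction} and \S\ref{S:psi}, and the pieces are assembled in
\S\ref{S:proofs}.

\section{Wavelets and thin sets}\label{S:background}

We write $\hat f(\xi):=\int f(x)e^{-2\pi ix\xi}\,dx$, and $\check f$ for the inverse
transform. Also $\langle f,g\rangle:=\int f\overline g$ and $\tau_tf(x):=f(x-t)$.
The \emph{spectrum} of $f$ is the support of the distribution $\hat f$. The letter
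$q$ denotes the exponent conjugate to $p$, and $C$ denotes a constant that may
change from line to line.

For an orthonormal wavelet $\psi\in L^p$, let $X_p$ be the closed linear span of the
$\psi_{j,k}$ in $L^p$, and let
\[
Y_q:=\{f\in L^q:\langle f,\psi_{j,k}\rangle=0\text{ for all }j,k\in\ZZ\}.
\]
By the Hahn--Banach theorem, $\psi$ spans $L^p$ exactly when $Y_q=\{0\}$. Both $X_p$
and $Y_q$ are invariant under $f\mapsto f(2^n\cdot)$ for each $n\in\ZZ$. We denote by
$Q_j$ the orthogonal projection of $L^2$ onto the closed span of
$\{\psi_{j,k}:k\in\ZZ\}$, and we put $P:=\sum_{j<0}Q_j$.

We need two standard facts about wavelets.

\begin{theorem}[{\cite[Chapter~7]{HW96}}]\label{T:calderon}
If $\psi$ is an orthonormal wavelet, then $\sum_{j\in\ZZ}|\hat\psi(2^j\xi)|^2=1$ a.e.
\end{theorem}

\begin{theorem}[{\cite[Chapters~2 and 7]{HW96}}]\label{T:mra}
Let $F\in L^2$, and let $m$ be a bounded measurable $1$-periodic function. Suppose
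that, for almost every $\xi$,
\begin{enumerate}[\normalfont(i)]
\item $\sum_{k\in\ZZ}|F(\xi+k)|^2=1$;
\item $\lim_{j\to\infty}|F(2^{-j}\xi)|=1$;
\item $F(2\xi)=m(\xi)F(\xi)$.
\end{enumerate}
Then $\check F$ is the scaling function of a multiresolution analysis, and
\[
\hat\psi(2\xi):=e^{2\pi i\xi}\,\overline{m(\xi+\tfrac12)}\,F(\xi)
\]
defines an orthonormal wavelet associated with it.
\end{theorem}

The remaining ingredient concerns functions with thin spectrum. Here $\dim$ means
Hausdorff dimension.

\begin{theorem}\label{T:thin}
\begin{enumerate}[\normalfont(i)]
\item Let $0<d\le1$. Every open interval contains a compact set $K$ of Lebesgue
measure zero, with $\dim K=d$, that carries a non-zero measure $\sigma$ such that
$\check\sigma\in L^q$ for all $q>2/d$.
\item Let $2<q<\infty$. If some non-zero $f\in L^q$ has its spectrum in a compact
set $K$, then $\dim K\ge2/q$.
\end{enumerate}
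\end{theorem}

For $d<1$, part (i) is due to Salem \cite{Sa51}; see also \cite[Chapter~17]{Ka85}.
For $d=1$, it follows from the theorem of Ivashev-Musatov (see \cite{Ko78}), which
provides a non-zero measure on the circle with null support and with Fourier
coefficients $O(|n|^{-1/2})$. One views this as a periodic measure on $\RR$, translates
it if necessary, and multiplies by a smooth cut-off function. Part~(ii) goes back to
Beurling \cite{Be51}; see also \cite{KS94}.

\section{Wavelets with a finite first moment}\label{S:moment}

Throughout this section, $\psi$ is an orthonormal wavelet with
\begin{equation}\label{E:moment}
\int_\RR|x||\psi(x)|^2\,dx<\infty.
\end{equation}
By H\"older's inequality, $\psi\in L^p$ for $1<p\le2$. We shall prove that $Y_q=\{0\}$
for $q>2$ by showing first that $Y_q$ is finite-dimensional.

\subsection{The fine scales}

Let $\cI:=\{(j,k)\in\ZZ^2:j\ge0\}$. For $\alpha\in\RR$, let $L^2_\alpha$ and
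$\ell^2_\alpha$ be the Hilbert spaces with norms
\[
\|g\|_{(\alpha)}^2:=\int_\RR|g(x)|^2(1+|x|)^\alpha\,dx,
\qquad
\|a\|_{(\alpha)}^2:=\sum_{(j,k)\in\cI}|a_{j,k}|^2(1+2^{-j}|k|)^\alpha.
\]

\begin{lemma}\label{L:fine}
Let $0\le\alpha<1$ and $g\in L^2_\alpha$. Then
\begin{equation}\label{E:analysis}
\sum_{(j,k)\in\cI}|\langle g,\psi_{j,k}\rangle|^2(1+2^{-j}|k|)^\alpha\le C\|g\|_{(\alpha)}^2,
\end{equation}
and $\sum_{(j,k)\in\cI}\langle g,\psi_{j,k}\rangle\psi_{j,k}$ converges to $g-Pg$ in
$L^2_\alpha$. Moreover, $P$ is bounded on $L^2_\alpha$.
\end{lemma}

\begin{proof}
For finitely supported $a$, put $Ta:=\sum_{\cI}a_{j,k}\psi_{j,k}$. Set $S_0:=(-1,1)$ and
$S_l:=\{2^{l-1}\le|x|<2^l\}$ for $l\ge1$, and let
$\cI_n:=\{(j,k)\in\cI:2^{-j}k\in S_n\}$. Write $T_{l,n}:\ell^2(\cI_n)\to L^2(S_l)$ for
the corresponding block of $T$. We claim that
\begin{equation}\label{E:block}
\|T_{l,n}\|\le C2^{-|l-n|/2}.
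\end{equation}

By orthonormality $\|T_{l,n}\|\le1$, so we may suppose that $|l-n|\ge2$. Let
$u:=\min(l,n)$ and $v:=\max(l,n)$. The square of the Hilbert--Schmidt norm of
$T_{l,n}$ is
\[
\sum_{j\ge0}\int_\RR|\psi(y)|^2\,
\#\{k:2^{-j}k\in S_n,\ 2^{-j}(y+k)\in S_l\}\,dy.
\]
The cardinality here is at most $2^{j+u+1}$. Since $\dist(S_l,S_n)\ge2^{v-2}$, it
vanishes unless $2^{j}\le2^{2-v}|y|$. Summing the geometric series in $j$, we bound
the whole expression by $16\cdot2^{u-v}\int|y||\psi(y)|^2\,dy$. This proves
\eqref{E:block}.

Let $|\beta|<1$, and let $a^{(n)}$ be the restriction of $a$ to $\cI_n$.
By \eqref{E:block},
\[
2^{\beta l/2}\|Ta\|_{L^2(S_l)}
\le C\sum_{n\ge0}2^{-(1-|\beta|)|l-n|/2}\,2^{\beta n/2}\|a^{(n)}\|_{\ell^2}.
\]
Young's inequality now shows that $T:\ell^2_\beta\to L^2_\beta$ is bounded. The case
$\beta=-\alpha$ gives \eqref{E:analysis} by duality. The case $\beta=\alpha$ then
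shows that the series converges in $L^2_\alpha$, with sum of norm at most
$C\|g\|_{(\alpha)}$. This sum is $g-Pg$, since the series converges to that function
in $L^2$.
\end{proof}

\subsection{The coarse scales}

The computation in the next proof is the familiar one for the spectral function of
the range of $P$; compare \cite{BR03}.

\begin{lemma}\label{L:coarse}
For $R>0$ and $0\le\alpha<1$, the operator $P:L^2(-R,R)\to L^2_\alpha$ is compact.
\end{lemma}

\begin{proof}
Let $g\in L^2$ and $j\ge0$. By Plancherel's theorem,
\[
\int_0^1\|Q_j\tau_tg\|_2^2\,dt
=2^j\int_\RR|\langle g,\tau_y\psi_{j,0}\rangle|^2\,dy
=\int_\RR|\hat g(\xi)|^2|\hat\psi(2^{-j}\xi)|^2\,d\xi.
\]
Summing over $j\ge0$ and using Theorem~\ref{T:calderon}, we obtain
\[
\int_0^1\|P\tau_tg\|_2^2\,dt
=\int_\RR|\hat g(\xi)|^2\sum_{j\ge1}|\hat\psi(2^j\xi)|^2\,d\xi.
\]
Now let $g$ run through an orthonormal basis $(g_n)$ of $L^2(-R-1,R)$. We have
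$\sum_n|\hat{g_n}(\xi)|^2=2R+1$, so the right-hand sides add up to
$(2R+1)\sum_{j\ge1}2^{-j}=2R+1$. For $0\le t\le1$, the functions $\tau_tg_n$ form an
orthonormal basis of a space containing $L^2(-R,R)$. Hence $P:L^2(-R,R)\to L^2$ is a
Hilbert--Schmidt operator.

Choose $\alpha'\in(\alpha,1)$. By Lemma~\ref{L:fine}, $P:L^2(-R,R)\to L^2_{\alpha'}$ is
bounded. The conclusion follows from the inequality
$\|h\|_{(\alpha)}\le\|h\|_2^{1-\alpha/\alpha'}\|h\|_{(\alpha')}^{\alpha/\alpha'}$.
\end{proof}

\subsection{The space $Y_q$}

We count dimensions by comparing determinants at successive scales. This device
comes from the theory of harmonic functions of polynomial growth
\cite{CM97,Li97}.

\begin{proposition}\label{P:small}
If \eqref{E:moment} holds, then $\psi$ spans $L^p$ for $1<p<2$.
\end{proposition}

\begin{proof}
Put $\beta:=1-2/q$, so that $0<\beta<1$, and fix $\gamma,\alpha$ with
$\beta<\gamma<\alpha<1$. For $n\ge0$, consider the positive definite form
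\[
B_n(f):=\int_\RR|f(x)|^2(1+2^{-n}|x|)^{-\alpha}\,dx\qquad(f\in Y_q).
\]
Clearly $B_n\le B_{n+1}$. Since $\alpha>\beta$, H\"older's inequality gives
\begin{equation}\label{E:growth}
B_n(f)\le C2^{n\beta}\|f\|_q^2.
\end{equation}

We first find a subspace of finite codimension in $Y_q$ on which
$B_0\le2^{-\gamma}B_1$. Let $\epsilon:=(2^{-\gamma}-2^{-\alpha})/2$, and choose $R$ so
that
\[
(1+|x|)^{-\alpha}\le(2^{-\gamma}-\epsilon)(1+|x|/2)^{-\alpha}\qquad(|x|\ge R).
\]
By Lemma~\ref{L:coarse}, the image under $P$ of the unit ball of $L^2(-R,R)$ has a
finite $\sqrt\epsilon$-net $h_1,\dots,h_D$ in $L^2_\alpha$. Let $f\in Y_q$. Then
$f\in L^2_{-\alpha}$ by \eqref{E:growth}, so Lemma~\ref{L:fine} yields
$\langle f,g\rangle=\langle f,Pg\rangle$ for all $g\in L^2(-R,R)$. Consequently, if
$\langle f,h_i\rangle=0$ for $i=1,\dots,D$, then
\[
\int_{-R}^R|f|^2\le\epsilon B_0(f)\le\epsilon B_1(f).
\]
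By the choice of $R$, it follows that $B_0(f)\le2^{-\gamma}B_1(f)$.

Next, $Y_q$ is invariant under dyadic dilations, and
$B_i(f(2^n\cdot))=2^{-n}B_{n+i}(f)$. So, for every $n\ge0$, there is a subspace of
codimension at most $D$ in $Y_q$ on which $B_n\le2^{-\gamma}B_{n+1}$.

Let $E\subset Y_q$ be a subspace of finite dimension $N\ge D$. Fix a basis of $E$,
and let $\Delta_n>0$ be the determinant of $B_n$ in that basis. By the min-max
principle, all the eigenvalues of $B_{n+1}$ relative to $B_n$ on $E$ are at least
$1$, and at least $N-D$ of them are at least $2^\gamma$. Thus
$\Delta_n\ge2^{n\gamma(N-D)}\Delta_0$. On the other hand, \eqref{E:growth} and
Hadamard's inequality give $\Delta_n=O(2^{n\beta N})$. Letting $n\to\infty$, we get
$N\le\gamma D/(\gamma-\beta)$. Therefore $Y_q$ is finite-dimensional.

Suppose that $Y_q\ne\{0\}$. Then the map $f\mapsto f(2\,\cdot)$ has an eigenvector
$f\in Y_q$, say $f(2x)=\lambda f(x)$. Taking norms gives $|\lambda|^q=1/2$. The integral
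of $|f|^q$ over $\{2^j\le|x|<2^{j+1}\}$ is then independent of $j\in\ZZ$, which is
impossible for a non-zero element of $L^q$.
\end{proof}

\section{The case $p>2$}\label{S:large}

When $p>2$, the coarse scales have small $L^p$-norm, and this forces $X_p$ to be
translation-invariant.

\begin{proposition}\label{P:large}
Let $\psi$ be an orthonormal wavelet and let $2<p<\infty$. Suppose that either
\begin{enumerate}[\normalfont(a)]
\item $\sum_k|\psi(x+k)|^2$ is essentially bounded, or
\item $\psi$ is bounded and satisfies \eqref{E:moment}.
\end{enumerate}
Then $\psi$ spans $L^p$.
\end{proposition}

\begin{proof}
Put $s:=2$ in case (a) and $s:=q$ in case (b). The map
$a\mapsto\sum_ka_k\psi_{0,k}$ is an isometry from $\ell^2$ into $L^2$. It is bounded
from $\ell^2$ to $L^\infty$ in case (a), and from $\ell^1$ to $L^\infty$ in case (b).
By interpolation, it is bounded from $\ell^s$ to $L^p$ in both cases. Rescaling, we get
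\begin{equation}\label{E:synthesis}
\Bigl\|\sum_ka_k\psi_{j,k}\Bigr\|_p\le C2^{j(1/2-1/p)}\|a\|_{\ell^s}\qquad(j\in\ZZ).
\end{equation}

Let $J\ge1$, let $t\in2^{-J}\ZZ$, and put $h:=\tau_t\psi$. For $j\ge J$, the translation
$\tau_{-t}$ permutes the functions $\psi_{j,k}$ $(k\in\ZZ)$, so $Q_jh=0$. Hence
$h=\sum_{j<J}Q_jh$ in $L^2$. We claim that
\begin{equation}\label{E:coeffs}
\sup_{j<J}\bigl\|(\langle h,\psi_{j,k}\rangle)_k\bigr\|_{\ell^s}<\infty.
\end{equation}
In case (a), this is Bessel's inequality. In case (b), choose $\alpha\in(2/q-1,1)$.
We have $\langle h,\psi_{j,k}\rangle=\langle h_j,\psi_{0,k}\rangle$, where
$h_j(x):=2^{-j/2}h(2^{-j}x)$, and $\|h_j\|_{(\alpha)}^2\le2^J\|h\|_{(\alpha)}^2$ for
$j<J$. By \eqref{E:analysis}, the sums
$\sum_k|\langle h,\psi_{j,k}\rangle|^2(1+|k|)^\alpha$ are bounded for $j<J$, and
H\"older's inequality gives \eqref{E:coeffs}.

By \eqref{E:synthesis} and \eqref{E:coeffs}, each $Q_jh$ belongs to $X_p$, and
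$\sum_{j<J}\|Q_jh\|_p<\infty$. So $h\in X_p$. By continuity of translation and by
dilation invariance, $X_p$ contains every translate of every $\psi_{j,k}$.

Finally, let $f\in Y_q$ and $u\in C_c^\infty(\RR)$. The convolution $f*u$ belongs to
$L^2$, because $q<2$, and it is orthogonal to all the $\psi_{j,k}$ by the previous
paragraph. Hence $f*u=0$ for every $u$, and so $f=0$.
\end{proof}

\section{Reduction to a problem about zeros}\label{S:reduction}

Theorem~\ref{T:calderon} says that the common zeros of the functions
$\hat\psi(2^j\xi)$ form a null set. A null set is invisible to $L^2$, but it may
contain the spectrum of a function in $L^q$ with $q>2$. This observation is
classical in the study of spans of translates \cite{Se44,Be51}, and the next
proposition adapts it to wavelets. For a compact set $K\subset(0,\infty)$, we write
\[
\tilde K:=\{0\}\cup\bigcup_{j\in\ZZ}2^j\bigl(K\cup(-K)\bigr),
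\]
which is a closed set.

\begin{proposition}\label{P:reduction}
Let $\psi$ be a bounded orthonormal wavelet such that $\psi(x)=O(|x|^{-b})$ for every
$b<1$. Let $K\subset(1,2)$ be compact, and let $1<p<2$.
\begin{enumerate}[\normalfont(i)]
\item Suppose that, for each $j\in\ZZ$, the function $\hat\psi$ vanishes on a
neighbourhood of $2^jK$. Then every $f\in L^q$ with spectrum in $K$ belongs to $Y_q$.
\item Suppose that, for each compact $L\subset\RR\setminus\tilde K$, the function
$\hat\psi$ vanishes on $2^{-j}L$ for all but finitely many $j\in\ZZ$. If $\dim K<2/q$,
then $Y_q=\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $j,k$. Choose a Schwartz function $u$ such that $\hat u$ is real, equals $1$
near $K$, and satisfies $\hat u\,\hat{\psi_{j,k}}=0$. Then $f=f*u$, and so
$\langle f,\psi_{j,k}\rangle=\langle f,\psi_{j,k}*u\rangle=0$.

(ii) Let $g$ be a Schwartz function with $\hat g\in C_c^\infty(\RR\setminus\tilde K)$.
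By hypothesis, $g$ is the sum of finitely many of the functions $Q_jg$. Fix $j$, and
choose $p_0\in(1,p)$. The map $a\mapsto\sum_ka_k\psi_{j,k}$ is bounded from $\ell^1$ to
$L^{p_0}$ and from $\ell^2$ to $L^2$, hence from $\ell^s$ to $L^p$ for some $s>1$. The
coefficients $\langle g,\psi_{j,k}\rangle$ are $O(|k|^{-b})$ for every $b<1$, so they
belong to $\ell^s$. Thus $Q_jg\in X_p$, and therefore $g\in X_p$.

It follows that every $f\in Y_q$ has its spectrum in $\tilde K$. If $f\ne0$, then $f$ is
not a polynomial, so its spectrum meets $2^jK$ or $-2^jK$ for some $j$. Convolving with
a suitable Schwartz function, we obtain a non-zero element of $L^q$ whose spectrum lies
in that one set. This contradicts Theorem~\ref{T:thin}\,(ii).
\end{proof}

It remains to build a wavelet with good decay whose Fourier transform vanishes near
all the dyadic dilates of a prescribed null set $K$. We start from a Meyer wavelet,
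and make its low-pass filter vanish on a sequence of small sets tending to the origin.
These sets are rescaled copies of shrinking neighbourhoods of $K$. Almost every dyadic
orbit $\{2^{-j}\xi\}$ eventually avoids them, so we still get a basis of $L^2$. The
orbits starting in $K$ never escape.

The resulting filter is discontinuous at the origin. Irregular filters have been
studied in \cite{DGH00,PSW99}, but we shall not need that theory, since our scaling
function can be written down explicitly.

\section{Construction of $F$ and $m$}\label{S:construction}

Fix a non-empty compact set $K\subset(\frac54,\frac74)$ of measure zero, and integers
$6\le j_1<j_2<\cdots$.

\subsection{The functions $F_0$ and $m_0$}

Choose an even function $F_0\in C^\infty(\RR)$ with $0\le F_0\le1$ such that
\[
F_0(\xi)=
\begin{cases}
1,&|\xi|\le\frac7{16},\\[2pt]
2^{-1/2},&\frac{15}{32}\le|\xi|\le\frac{17}{32},\\[2pt]
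0,&|\xi|\ge\frac9{16},
\end{cases}
\]
and $F_0(\xi)^2+F_0(1-\xi)^2=1$ on $[0,1]$. Let $m_0$ be the $1$-periodic function equal
to $F_0(2\xi)$ for $|\xi|\le\frac12$. Then $m_0$ is smooth and even, with
\begin{equation}\label{E:m0}
m_0(\xi)=1\ \text{ if }\dist(\xi,\ZZ)\le\tfrac7{32},
\qquad
m_0(\xi)=0\ \text{ if }\dist(\xi,\ZZ)\ge\tfrac9{32}.
\end{equation}
Also $\sum_kF_0(\xi+k)^2=1$ and $F_0(2\xi)=m_0(\xi)F_0(\xi)$ for all $\xi$. These are the
usual data for a Meyer wavelet \cite{Me92}.

\subsection{The sets $U_n$ and the functions $c_n,s_n$}

List the bounded components of $\RR\setminus K$ as $I_1,I_2,\dots$, padding the list with
empty sets if it is finite. For $n\ge1$, let
\[
K_n:=[\min K,\max K]\setminus(I_1\cup\dots\cup I_{n-1}),
\qquad
U_n:=\{t:\dist(t,K_n)<\delta/n\},
\]
where $\delta>0$ is so small that $U_1\subset(\frac54,\frac74)$. Then $U_n$ is a union of
at most $n$ open intervals, $\overline{U_{n+1}}\subset U_n$, and $\bigcap_nU_n=K$.

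By placing one plateau in each component of $U_n$, we obtain an even smooth function
$\chi_n:\RR\to[0,1]$, supported in $U_n\cup(-U_n)$, equal to $1$ on $U_{n+1}$, and of total
variation at most $4n$. Put
\[
c_n:=\cos(\tfrac\pi2\chi_n),\qquad s_n:=\sin(\tfrac\pi2\chi_n).
\]
These functions do not depend on the integers $j_n$. Wherever $\chi_{n+1}\ne0$ we have
$\chi_n=1$, so
\begin{equation}\label{E:nested}
c_nc_{n+1}=c_n,\qquad c_ns_{n+1}=0,\qquad s_ns_{n+1}=s_{n+1}.
\end{equation}

\subsection{The functions $F$ and $m$}

For $l\ge2$, let
\[
A_l:=\{t:\tfrac54<2^l|t|<\tfrac74\},
\qquad
\nu(l):=\min\{n:j_n>l\},
\qquad
N_l:=2^{j_{\nu(l)}-l-1}.
\]
The sets $A_l$ are disjoint subsets of $(-\frac7{16},\frac7{16})$, and the $N_l$ are
positive integers. For $t\in A_l$ and $k\in\ZZ$, define
\begin{equation}\label{E:F}
F(t+k):=
\begin{cases}
c_{\nu(l)}(2^lt),&k=0,\\
2^{-1/2}s_{\nu(l)}(2^lt),&k=\pm N_l,\\
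0,&\text{otherwise}.
\end{cases}
\end{equation}
At all other points, put $F:=F_0$. Likewise, for $n\ge1$, $t\in A_{j_n}$ and $k\in\ZZ$,
define
\begin{equation}\label{E:m}
m(t+k):=c_n(2^{j_n}t),\qquad m(t+\tfrac12+k):=s_n(2^{j_n}t).
\end{equation}
At all other points, put $m:=m_0$. Both $F$ and $m$ are real and even, and $m$ is
$1$-periodic.

\begin{lemma}\label{L:mra}
The functions $F$ and $m$ satisfy the hypotheses of Theorem~\ref{T:mra}. The equation
$F(2\xi)=m(\xi)F(\xi)$ holds for every $\xi$.
\end{lemma}

\begin{proof}
Condition (i) follows from the corresponding identity for $F_0$ and from
$c_n^2+s_n^2=1$. It implies that $F\in L^2$.

For (ii), let $\xi\notin\tilde K$. If $\xi=2^i\tau$ with $i\in\ZZ$ and
$\frac54<|\tau|<\frac74$, then $|\tau|\notin K$, so $F(2^{-l}\tau)=c_{\nu(l)}(\tau)=1$ for
all large $l$. Otherwise $F(2^{-j}\xi)=F_0(2^{-j}\xi)=1$ for all large $j$. As $\tilde K$
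is a null set, (ii) holds.

For (iii), write $\xi=t+k/2$ with $|t|\le\frac14$ and $k\in\ZZ$. There are three cases.

\emph{Case 1: $t$ lies in none of the sets $A_l$ with $l\ge3$.} Then
$F(2\xi)=F_0(2\xi)$ and $m(\xi)=m_0(\xi)$. Also $F(\xi)=F_0(\xi)$ unless $\xi\in A_2+\ZZ$, in
which case $m_0(\xi)=0$ by \eqref{E:m0}. So the equation reduces to the one for $F_0$
and $m_0$.

\emph{Case 2: $t\in A_l$, where $l\ge3$ is not one of the $j_n$.} Then $2t\in A_{l-1}$,
and we have $\nu(l-1)=\nu(l)$ and $N_{l-1}=2N_l$. By \eqref{E:F}, it follows that
$F(2t+k)$ equals $F(t+k/2)$ if $k$ is even, and vanishes if $k$ is odd. On the other hand
$|t|<\frac7{32}$, so, by \eqref{E:m0}, $m(\xi)$ equals $1$ if $k$ is even and $0$ if $k$ is
odd.

\emph{Case 3: $t\in A_l$, where $l=j_n$.} Put $\tau:=2^lt$. Now $\nu(l-1)=n$ and
$N_{l-1}=1$. Thus $F(2t+k)$ equals $c_n(\tau)$ if $k=0$, equals $2^{-1/2}s_n(\tau)$ if
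$k=\pm1$, and vanishes otherwise.

If $k$ is even, then $m(\xi)=c_n(\tau)$. Since $\nu(l)=n+1$, the relations
\eqref{E:nested} show that $m(\xi)F(\xi)$ equals $c_n(\tau)$ if $k=0$, and vanishes
otherwise.

If $k$ is odd, then $m(\xi)=s_n(\tau)$. Since $|t|<\frac1{32}$, we have
$F(\xi)=F_0(\xi)$, and this equals $2^{-1/2}$ if $k=\pm1$, and vanishes otherwise. The two
sides of the equation therefore agree for every $k$.
\end{proof}

\section{The wavelet $\psi$}\label{S:psi}

Put $G(\xi):=m(\xi+\frac12)F(\xi)$, and define $\psi$ by
$\hat\psi(2\xi):=e^{2\pi i\xi}G(\xi)$. By Lemma~\ref{L:mra} and Theorem~\ref{T:mra}, this is
an orthonormal wavelet arising from a multiresolution analysis. We have
\begin{equation}\label{E:psi}
\psi(x)=2\check G(2x+1),
\end{equation}
and $\psi$ is real-valued because $G$ is real and even.

\subsection{A formula for $G$}

\begin{lemma}\label{L:formula}
We have $G=G_0+\sum_{n\ge1}G_n$, where $G_0\in C_c^\infty(\RR)$ vanishes on
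$[-\frac7{32},\frac7{32}]$, and where, with $M_n:=2^{j_{n+1}-j_n-1}$,
\begin{align*}
G_n(\xi):=(s_nc_{n+1})(2^{j_n}\xi)
&+2^{-1/2}\sum_{\pm}s_{n+1}\bigl(2^{j_n}(\xi\pm M_n)\bigr)\\
&+2^{-1/2}\sum_{\pm}(c_n-1)\bigl(2^{j_n}(\xi\pm\tfrac12)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Let $G_0(\xi):=m_0(\xi+\frac12)F(\xi)$. By \eqref{E:m0}, the first factor vanishes when
$\dist(\xi,\ZZ)\le\frac7{32}$, and in particular on $A_l+\ZZ$ for all $l\ge3$. At the
remaining points,
\[
F(\xi)=F_0(\xi)+(c_1-1)(4\xi)+2^{-1/2}\sum_\pm s_1\bigl(4(\xi\pm N_2)\bigr).
\]
Hence $G_0$ has the stated properties.

The difference $m(\xi+\frac12)-m_0(\xi+\frac12)$ vanishes unless $\xi=t+k/2$, with
$t\in A_{j_n}$ for some $n$ and with $k\in\ZZ$. If $k$ is even, then it equals
$s_n(2^{j_n}t)$, and $F(\xi)$ is given by \eqref{E:F} with $\nu(j_n)=n+1$ and
$N_{j_n}=M_n$. In view of \eqref{E:nested}, this accounts for the first line of $G_n$. If
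$k$ is odd, then the difference equals $c_n(2^{j_n}t)-1$, while $F(\xi)$ is $2^{-1/2}$ for
$k=\pm1$ and zero otherwise. This accounts for the second line.
\end{proof}

\subsection{The decay of $\psi$}

Let
\[
h_n:=|(s_nc_{n+1})^\vee|+\sqrt2\,|\check s_{n+1}|+\sqrt2\,|(c_n-1)^\vee|.
\]
Each $h_n$ decreases rapidly at infinity, and does not depend on the choice of
$j_1,j_2,\dots$. By Lemma~\ref{L:formula},
\begin{equation}\label{E:Gn}
|\check G_n(y)|\le2^{-j_n}h_n(2^{-j_n}y)\qquad(n\ge1,\ y\in\RR).
\end{equation}

\begin{lemma}\label{L:decay}
The function $\psi$ is bounded, and $\psi(x)=O(|x|^{-1}\log^2|x|)$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
The functions $s_nc_{n+1}$, $s_{n+1}$ and $c_n-1$ are bounded by $1$, are supported in
$[-2,2]$, and have total variation at most $Cn$. Hence $h_n(y)\le C\min(1,n/|y|)$, and
\eqref{E:Gn} gives
\[
|\check G_n(y)|\le C\min(2^{-j_n},n/|y|).
\]
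In particular $\check G$ is bounded. For $|y|\ge2$, let $\kappa(y)$ be the number of $n$
with $2^{j_n}\le|y|$. Using the second bound for $n\le\kappa(y)$ and the first for
$n>\kappa(y)$, we find that
\begin{equation}\label{E:kappa}
|\check G(y)|\le C\frac{1+\kappa(y)^2}{|y|}.
\end{equation}
Since $\kappa(y)\le\log_2|y|$, the result follows from \eqref{E:psi}.
\end{proof}

\subsection{The zeros of $\hat\psi$}

\begin{lemma}\label{L:zeros}
The wavelet $\psi$ satisfies the hypothesis of Proposition~\ref{P:reduction}\,(i). If
$j_{n+1}=j_n+1$ for all $n$, then $\hat\psi$ has compact support, and $\psi$ also satisfies
the hypothesis of Proposition~\ref{P:reduction}\,(ii).
\end{lemma}

\begin{proof}
Let $j\in\ZZ$, and choose $n$ so that $i:=j+j_n\ge1$. If $\xi\in2^jU_{n+1}$, then
$m(2^{-i}\xi)=c_n(2^{-j}\xi)=0$. Iterating the equation $F(2\xi)=m(\xi)F(\xi)$, we obtain
\[
F(\xi)=m(2^{-1}\xi)\cdots m(2^{-i}\xi)F(2^{-i}\xi)=0.
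\]
So $\hat\psi$ vanishes on the neighbourhood $2^{j+1}U_{n+1}$ of $2^{j+1}K$. This proves the
first assertion.

Now suppose that $j_{n+1}=j_n+1$ for all $n$. Then $M_n=1$, so $G_n$ is supported in
$[-2,2]$ for every $n\ge1$, and $\hat\psi$ has compact support. Let $L$ be a compact set
disjoint from $\tilde K$. Since $0\notin L$, the function $\hat\psi$ vanishes on $2^{-j}L$
for all sufficiently negative $j$.

Suppose that there were integers $j(i)\to+\infty$ and points $\xi_i\in L$ with
$\hat\psi(2^{-j(i)}\xi_i)\ne0$. On $[-\frac7{32},\frac7{32}]$, Lemma~\ref{L:formula} gives
$G(\xi)=\sum_n(s_nc_{n+1})(2^{j_n}\xi)$. So, for each large $i$, there is an index $n(i)$
with
\[
|\xi_i|\in2^{j(i)+1-j_{n(i)}}U_{n(i)}.
\]
The exponents here are bounded, and therefore $n(i)\to\infty$. Along a subsequence, the
exponent is constant and $\xi_i$ converges. Since $\bigcap_n\overline{U_n}=K$, the limit
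belongs to $L\cap\tilde K$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:positive}]
The case $p=2$ is trivial. The others are covered by Propositions~\ref{P:small}
and~\ref{P:large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $d:=2-2/r$, and take $K\subset(\frac54,\frac74)$ and $\sigma$ as in
Theorem~\ref{T:thin}\,(i). Let $\psi$ be the wavelet constructed from $K$ and $j_n:=n+5$.
The first two properties follow from Lemmas~\ref{L:zeros} and~\ref{L:decay}.

If $1<p<r$, then $q>2/d$, so $\check\sigma$ is a non-zero element of $L^q$ with spectrum in
$K$. By Lemma~\ref{L:zeros} and Proposition~\ref{P:reduction}\,(i), it belongs to $Y_q$.
Thus $\psi$ does not span $L^p$.

If $r<p<2$, then $\dim K<2/q$, so $\psi$ spans $L^p$ by Lemma~\ref{L:zeros} and
Proposition~\ref{P:reduction}\,(ii). Finally, Lemma~\ref{L:decay} shows that
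$\sum_k|\psi(x+k)|^2$ is bounded, so $\psi$ spans $L^p$ for $p\ge2$ by
Theorem~\ref{T:positive}\,(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
If (ii) holds, then $w(t)\ge ct$ for some $c>0$, and (i) follows from
Theorem~\ref{T:positive}\,(i).

Suppose that (ii) fails. Since $w$ is increasing, $\liminf_{j\to\infty}2^{-j}w(2^j)=0$. By
the doubling condition, there are constants $C,e$ such that
$w(2^j|y|)\le C(1+|y|)^ew(2^j)$ for all $j\ge0$ and $y\in\RR$. Take $K$ and $\sigma$ as in
Theorem~\ref{T:thin}\,(i) with $d=1$. The functions $h_n$ are now fixed, so we may choose
$6\le j_1<j_2<\cdots$ in such a way that
\[
2^{-j_n}w(2^{j_n})\int_\RR h_n(y)^2(1+|y|)^e\,dy\le4^{-n}\qquad(n\ge1).
\]
Let $\psi$ be the resulting wavelet. By \eqref{E:Gn},
\[
\int_\RR|\check G_n(y)|^2w(|y|)\,dy
\le2^{-j_n}\int_\RR h_n(y)^2w(2^{j_n}|y|)\,dy\le C4^{-n}\qquad(n\ge1).
\]
As $\check G_0$ is a Schwartz function, it follows that $\check G\in L^2(w(|y|)\,dy)$. Since
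$w(|x|)\le w(|2x+1|)+w(1)$, we deduce from \eqref{E:psi} that
$\int|\psi(x)|^2w(|x|)\,dx<\infty$.

By Lemma~\ref{L:decay}, $\psi\in L^p$. By Lemma~\ref{L:zeros} and
Proposition~\ref{P:reduction}\,(i), $Y_q$ contains the non-zero function $\check\sigma$. So
(i) fails.
\end{proof}

\begin{remark}
The last wavelet fails to span $L^p$ for all $p\in(1,2)$ at once. By \eqref{E:kappa}, if
the $j_n$ are chosen sparsely enough, then it also satisfies $\psi(x)=O(\omega(|x|)/|x|)$,
where $\omega$ is any prescribed function increasing to infinity.
\end{remark}

\end{document}
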